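\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of the Limitations of\\Truthful Maximin Share Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mechanisms that divide indivisible goods among $n$ additive agents without money, are truthful in expectation (TIE), and give each agent a fixed fraction of her maximin share (MMS) in every outcome. Babaioff and Frosh~\cite{BF} proved that this fraction is at most $\frac23$ for two agents, which is tight, at most $\frac67$ for three agents, and at most $\frac9{10}$ for all $n\geq3$. The last bound holds even under a publicly known common strict ranking. Their proof analyzes three instances separately and reaches the ranking statement by a compactness argument.

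We give a shorter proof of the whole theorem. One argument on $2n$ goods covers both $n=2$ and $n=3$. For three agents it uses a new instance with six goods instead of nine, and it improves the bound from $\frac67$ to $\frac56$. For the $\frac9{10}$ bound we keep the instance of~\cite{BF}, replace its case analysis by a count, and use strictly ranked reports from the start, so no limit of mechanisms is taken.
\end{abstract}

\section{Introduction}
A set of indivisible goods is to be divided among $n$ agents who have equal entitlements and additive valuations. Each agent should receive a good part of her fair share, and none should gain by misreporting her values. This paper concerns the extent to which these two aims conflict.

\paragraph{The maximin share benchmark.}
An agent's \emph{maximin share} (MMS)~\cite{Budish} is the largest $x$ such that the goods can be split into $n$ bundles, each worth at least $x$ to her. When $n\geq3$, it may be impossible to give all agents their MMS at once~\cite{KPW}. However, the fraction that can be guaranteed tends to one as $n$ grows, by work of Lin et al.~\cite{LLTWZ} and independent work of Feige and Grinberg (see~\cite{BF}).

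\paragraph{Private valuations and incentives.}
A randomized mechanism is \emph{truthful in expectation} (TIE) if no misreport raises an agent's expected value, whatever the others report. Fairness is required \emph{ex post}, that is, in every outcome. Under these requirements, Bu and Tao~\cite{BT} guarantee $\frac1n$ of the MMS. Babaioff, Feige, and Manaker Morag~\cite{BFM} guarantee $\Omega(\frac1{\log n})$ in general and $\frac23$ for two agents, and Ma, Tao, and Wang~\cite{MTW} guarantee $\frac16$ for all $n$. In the other direction, Babaioff and Frosh~\cite{BF} rule out factors above $\frac23$ for $n=2$, above $\frac67$ for $n=3$, and above $\frac9{10}$ for $n\geq3$. Thus the cost of truthfulness does not vanish with $n$.

\paragraph{The length of the argument.}
The proof in~\cite{BF} has four parts: an incentive chain for two agents, another for three agents, a case analysis of bundles for general $n$, and a passage to a limit of mechanisms for the public ranking. We show that two short arguments suffice.

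\subsection{Our Results}
We reprove the main theorem of~\cite{BF} in full. As there, goods may be discarded, and the mechanism is subject to no condition other than TIE and ex-post fairness.

\paragraph{One proof for two and three agents.}
A single argument gives the bound $\frac23$ for two agents and the bound $\frac56$ for three. The latter is stronger than $\frac67$ and needs only six goods.

\paragraph{A direct proof for arbitrary numbers of agents.}
We prove the $\frac9{10}$ bound on $n+5$ goods directly in its strongest form, in which all reports follow a public strict ranking.

\paragraph{Approximate truthfulness.}
A few more lines recover the bounds of~\cite{BF} on incentive slack, with an improvement for three agents. They are not needed for the main theorem.

\subsection{Proof Approach}
Both arguments end in the same way. We fix one profile of true valuations and name one misreport for each agent. The values that the agents obtain by misreporting, one at a time, add up to more than the maximum social welfare. So truthful reporting cannot be best for all of them.

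The three-agent instance becomes smaller through a report $L$ whose maximin partition keeps two large goods in the same bundle. That bundle is out of reach whenever another agent needs one of the two. The resulting instance has the same shape as the two-agent instance, and one proof handles both.

For general $n$, the fairness conditions that we use are strict inequalities with room to spare. Ties can therefore be broken before the argument begins. We never compute an MMS exactly.

\subsection{Additional Related Work}
\paragraph{Information and truthfulness.}
Public rankings were introduced by Amanatidis, Birmpas, and Markakis~\cite{ABM} in their study of deterministic mechanisms. For two agents with unrestricted reports, deterministic truthful mechanisms that allocate all goods cannot guarantee any constant fraction of the MMS~\cite{ABCM}.

\paragraph{Instances with few goods.}
Exact MMS allocations exist whenever there are at most $n+5$ goods~\cite{FST}. All instances below lie in this range, so each of our bounds is caused by incentives alone. The nine-good instance of~\cite{BF} lies outside it.

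\paragraph{Construction credit.}
The deviations that we use follow patterns devised for chores by Lin, Tao, Wu, and Zhang~\cite[Section 5]{LTWZ} and carried over to goods in~\cite{BF}. From~\cite{BF} we take the two-agent instance (rescaled), the valuations $v,w$ of Section~\ref{sec:general}, the statement of the bundle lemma for them, and the idea of breaking ties by decreasing increments. Special cases of the welfare comparison also occur there. The contributions of this paper are the six-good instance, the common proof for two and three agents, the counting proof of the bundle lemma, and the removal of the compactness argument. No result of~\cite{BF} or~\cite{LTWZ} is assumed.

\subsection{Organization}
Section~\ref{sec:model} gives the definitions and the main theorem. Section~\ref{sec:few} treats two and three agents, and Section~\ref{sec:general} treats all $n\geq3$ under a public ranking.

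\section{Model and statement of results}\label{sec:model}
There are $n$ risk-neutral agents and a finite set $G$ of goods. Valuations are additive and nonnegative, and no payments are made.

\paragraph{Allocations and mechanisms.}
An allocation gives the agents disjoint subsets of $G$, which need not cover $G$. A mechanism assigns a lottery over allocations to every profile of reports. In the \emph{public-ranking} model, an order $g_1,\ldots,g_m$ of the goods is fixed, and only valuations with $v(g_1)>\cdots>v(g_m)$ are admissible. Otherwise all valuations are admissible.

\paragraph{Truthfulness in expectation.}
Let $X_i(\cdot)$ denote the random bundle of agent $i$ at a given profile. The mechanism is TIE if, for all $i$ and all admissible $v_i,v_i',v_{-i}$,
\[
\E[v_i(X_i(v_i,v_{-i}))]\geq\E[v_i(X_i(v_i',v_{-i}))].
\]
It has \emph{slack} $\delta\in[0,1)$ if this holds with the right side multiplied by $1-\delta$.

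\paragraph{Maximin shares.}
Let $\mu_v$ be the maximum of $\min_j v(P_j)$ over partitions $(P_1,\ldots,P_n)$ of $G$. Given $\alpha\in(0,1]$, call a bundle $S$ \emph{$v$-fair} if $v(S)\geq\alpha\mu_v$. A mechanism is \emph{ex-post $\alpha$-MMS} if every allocation that it outputs with positive probability gives each agent a bundle that is fair for her report. The optimal factor for $n$ agents is the supremum of the $\alpha$ attainable on all finite sets of goods.

\begin{theorem}\label{thm:main}
With or without free disposal, the optimal ex-post MMS factor of TIE mechanisms equals $\frac23$ for two agents, is at most $\frac56$ for three agents, and is at most $\frac9{10}$ for every $n\geq3$. The bound $\frac9{10}$ also holds in the public-ranking model.
\end{theorem}

Since $\frac56<\frac67$, this contains Theorem~1 of~\cite{BF}. The upper bounds are Theorems~\ref{thm:few} and~\ref{thm:general} below. As in~\cite{BF}, attainability of $\frac23$ is the earlier result of Babaioff, Feige, and Manaker Morag~\cite[Theorem 3]{BFM}: for two additive agents and any number of goods, there is a TIE mechanism that is ex-post $\frac23$-MMS. We use no other outside result.

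\paragraph{The welfare comparison.}
Fix true valuations $v_1,\ldots,v_n$. Say that agent $i$ \emph{secures} $c_i$ if some admissible report gives her expected true value at least $c_i$ while the others report truthfully. Under TIE, she then expects at least $c_i$ when everyone is truthful. The bundles are disjoint, so
\begin{equation}\label{eq:welfare}
\sum_{i=1}^n c_i\;\leq\;\OPT:=\sum_{g\in G}\max_i v_i(g).
\end{equation}
With slack $\delta$, the same reasoning gives $(1-\delta)\sum_i c_i\leq\OPT$.

\section{Two and three agents: upper bounds of \texorpdfstring{$\frac23$ and $\frac56$}{2/3 and 5/6} MMS}\label{sec:few}

\begin{theorem}\label{thm:few}
Let $n\in\{2,3\}$ and $N=3n-3$. On $2n$ goods, no TIE mechanism is ex-post $\alpha$-MMS for any $\alpha>\frac{N-1}{N}$.
\end{theorem}

\paragraph{The instance.}
Suppose that such a mechanism exists, and choose $\varepsilon>0$ with $\alpha N>N-1+\varepsilon$. There are $n-1$ goods of kind $b$, $n-1$ goods of kind $e$, and two goods of kind $y$. The table gives three reports and a partition for each.
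\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cc|ccc|l|c}
\toprule
&Report&$b$&$e$&$y$&Partition&MMS at least\\\midrule
&$H$&$3$&$1$&$1$&$b\mid eyy$&$3$\\
$n=2$, $N=3$&$A$&$2+\varepsilon$&$2$&$1$&$by\mid ey$&$3$\\
&$L$&$1$&$3$&$1$&$e\mid byy$&$3$\\\midrule
&$H$&$4$&$1$&$1$&$b\mid b\mid eeyy$&$4$\\
$n=3$, $N=6$&$A$&$5+\varepsilon$&$3$&$1$&$by\mid by\mid ee$&$6$\\
&$L$&$3$&$6$&$1$&$e\mid e\mid bbyy$&$6$\\\bottomrule
\end{tabular}
\end{center}
An $H$-fair bundle is worth more than $n$, because $\alpha>\frac n{n+1}$. An $A$-fair or $L$-fair bundle is worth more than $N-1+\varepsilon$. In particular:
\begin{itemize}[itemsep=2pt]
\item[(H)] An $H$-fair bundle with no $b$ contains all $n+1$ other goods.
\item[(A)] An $A$-fair bundle has at least two goods. If it has no $b$, then it contains every $e$, since $yy$ (for $n=2$) and $eyy$ (for $n=3$) are worth only $N-1$.
\end{itemize}

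\paragraph{Step 1: what fairness forces.}
\begin{lemma}\label{lem:few}
The following hold in every outcome, whichever agents make the reports.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item If all agents report $H$, then every good is allocated.
\item If one agent reports $A$ and the rest report $H$, then the $A$-reporter gets every $e$ and no $b$.
\item If one agent reports $A$, one reports $L$, and the other $n-2$ report $H$, then the $A$-reporter gets a $b$ and at least one more good.
\end{enumerate}
\end{lemma}
\begin{proof}
If an $H$-reporter has no $b$, then by (H) she holds every $e$ and $y$, so each of the other $n-1$ agents holds exactly one $b$ and nothing else. In (i) this must happen, as there are only $n-1$ goods $b$. In (ii) it cannot happen, by (A). So in (ii) the $H$-reporters hold all the $b$'s, and (A) gives the claim.

In (iii), the $A$-reporter has at least two goods. Suppose that she has no $b$. Then she holds every $e$ and leaves at most $n-1$ goods $y$. By (H), the $n-2$ agents reporting $H$ each take a $b$. The $L$-reporter is left with at most one $b$ and $n-1$ goods $y$. These are worth $1+1$ for $n=2$ and $3+2$ for $n=3$. Both equal $N-1$, which is too little.
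\end{proof}

\paragraph{Step 2: choose the true profile.}
By (i), when all agents report $H$, some agent's bundle has expected $A$-value at least $\frac{A(G)}n=N+\frac{n-1}n\varepsilon$. Call her agent~1, and let $Y$ be her random bundle at $(A,H,\ldots,H)$. If her valuation were $A$, she could report $H$, so TIE gives
\begin{equation}\label{eq:Y}
\E[A(Y)]\geq N+\tfrac{n-1}n\varepsilon>N.
\end{equation}
Now let the true profile be $(L,H,\ldots,H)$.

\paragraph{Step 3: each agent considers reporting $A$.}
If agent~1 reports $A$, she receives $Y$. By (ii), $L(Y)-A(Y)$ always equals $1$ for $n=2$ and $6$ for $n=3$. By~\eqref{eq:Y}, she secures strictly more than $4$ or $12$, respectively. If any other agent reports $A$, then by (iii) she secures $n+2$. The totals are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l}
\toprule
$n$&Sum of secured values&$\OPT$\\\midrule
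$2$&more than $4+4=8$&$3+3+1+1=8$\\
$3$&more than $12+5+5=22$&$4+4+6+6+1+1=22$\\\bottomrule
\end{tabular}
\end{center}
This contradicts~\eqref{eq:welfare} and proves Theorem~\ref{thm:few}.\hfill$\square$

\paragraph{Extension to approximate TIE.}
Put $\gamma=\frac{n-1}n\varepsilon$. With slack $\delta$, inequality~\eqref{eq:Y} becomes $\E[A(Y)]\geq(1-\delta)(N+\gamma)$, so the secured values sum to at least $\OPT+\gamma-\delta(N+\gamma)$. Multiplying by $1-\delta$ and comparing with $\OPT$ gives $\gamma\leq\delta(\OPT+N+2\gamma)$. As $\varepsilon$ increases to $\alpha N-N+1$, we obtain
\[
\delta\geq\frac{3\alpha-2}{18+6\alpha}\quad(n=2),
\qquad
\delta\geq\frac{6\alpha-5}{32+12\alpha}\quad(n=3).
\]
The first bound is that of~\cite{BF}, and the second is larger than their three-agent bound.

\section{Three or more agents: an upper bound of \texorpdfstring{$\frac9{10}$}{9/10} MMS under a public ranking}\label{sec:general}

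\begin{theorem}\label{thm:general}
Let $n\geq3$. On $n+5$ goods, no TIE mechanism is ex-post $\alpha$-MMS for any $\alpha>\frac9{10}$, even in the public-ranking model.
\end{theorem}
A mechanism for unrestricted reports is in particular a mechanism for reports that follow the ranking, so it is enough to treat that model.

\paragraph{The instance.}
Suppose that such a mechanism exists, and choose $\varepsilon\in(0,1)$ with $\alpha(10-\varepsilon)>9$. List the goods in the order of the public ranking, and define $v$ and $w$ as in~\cite{BF}:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|cccccccc}
\toprule
&First $n-3$ goods (each)&\multicolumn{8}{c}{Eight core goods}\\\midrule
$v$&$10$&$7$&$6$&$6-\varepsilon$&$3$&$3$&$3$&$1$&$1$\\
$w$&$9$&$7$&$5$&$4$&$3$&$3$&$3$&$1$&$1$\\\bottomrule
\end{tabular}
\end{center}
Leave each of the first $n-3$ goods alone. Splitting the core as $\{7,3\},\{6,3,1\},\{6-\varepsilon,3,1\}$ shows that $\mu_v\geq10-\varepsilon$. Splitting it as $\{7,1,1\},\{3,3,3\},\{5,4\}$ shows that $\mu_w\geq9$.

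\paragraph{Step 1: the bundle lemma.}
\begin{lemma}\label{lem:bundle}
If $Y,S_1,\ldots,S_{n-1}$ are disjoint bundles with $w(Y)\geq9$ and $v(S_j)>9$ for all $j$, then $v(Y)\geq10$.
\end{lemma}
\begin{proof}
Name the goods by their $v$-values, and suppose that $v(Y)<10$. We have $v\geq w$ on every good, and $v\geq w+1$ on the goods $10$, $6$ and $6-\varepsilon$. So $Y$ contains only goods $7$, $3$ and $1$, and $v(Y)=w(Y)=9$. These values are odd and smaller than $9$, so $|Y|\geq3$.

Two of the bundles $S_j$, say $S$ and $T$, contain no $10$. Together they hold at most five core goods, so we may assume that $|S|\leq2$. The core is worth $30-\varepsilon$, hence
\[
9<v(S)\leq30-\varepsilon-v(Y)-v(T)<12-\varepsilon.
\]
The only set of at most two core goods with a value in this range is $\{7,3\}$. This leaves $Y$ at most $3+3+1+1=8$, a contradiction.
\end{proof}

\paragraph{Step 2: strictly ranked reports.}
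Let $t$ be an additive valuation that is positive and strictly decreasing along the ranking. Scale it so that $\tau=t(G)$ satisfies
\[
\tau<\varepsilon,\qquad 9+\tau<\alpha(10-\varepsilon),\qquad 8+\tau<9\alpha.
\]
Both rows of the table are nonincreasing, so $v+t$ and $w+t$ are admissible. Adding $t$ does not lower an MMS, and it raises the value of a bundle by at most $\tau$. Therefore a $(v+t)$-fair bundle $S$ has $v(S)>9$. Likewise, a $(w+t)$-fair bundle $Y$ has $w(Y)>8$, and so $w(Y)\geq9$ because $w$ is integral.

\paragraph{Step 3: each agent considers reporting $w+t$.}
Let all agents have true valuation $v+t$. By Step~2 and Lemma~\ref{lem:bundle}, any one of them secures $10$ by reporting $w+t$. But $\OPT=10n-\varepsilon+\tau<10n$. This contradicts~\eqref{eq:welfare} and proves Theorem~\ref{thm:general}.\hfill$\square$

\paragraph{Extension to approximate TIE.}
With slack $\delta$, Step~3 gives $10n(1-\delta)\leq10n-\varepsilon+\tau$. Let $\tau$ decrease to $0$, and then let $\varepsilon$ increase to $10-\frac9\alpha$. We obtain $\delta\geq\frac{10\alpha-9}{10\alpha n}$. This is the bound of~\cite{BF}, here in the public-ranking model.

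\section*{AI disclosure}
This paper, including its proofs, was produced by an AI system. All calculations appear in the text and can be checked by hand.

\end{document}
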